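# Can a Coleman-Weinberg Higgs Boson Remain Weakly Coupled up to the Planck Scale?

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the Higgs potential is of Coleman-Weinberg type, the observed Higgs mass requires new bosons that drive the quartic coupling rapidly upward. We ask whether additional weak interactions can remove the resulting Landau pole. We allow any number of dormant scalars in any representations, any new gauge group, any quartic couplings, and any new Yukawa couplings that involve neither the Higgs doublet nor the top quark multiplets. At one loop we prove that the theory cannot reach the Planck scale unless an explicit measure $\epsilon$ of its gauge and Yukawa couplings exceeds $1/3$ below 10 TeV. For a gauge interaction this means $C_2\alpha>2\pi/9$, two thirds of the ladder critical coupling. The proof uses a Gaussian average of the scalar potential that is monotonic along the renormalization group flow. The leading coefficient in the resulting inequality is optimal to about 10%. We also estimate that a strongly coupled conformal completion has a trilinear Higgs coupling near 1.2 times the standard model value, instead of $5/3$.

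## I. Introduction

The standard model (SM) has one dimensionful parameter, the Higgs mass term, and offers no explanation of it. One may set this term to zero and let loops generate the weak scale by the Coleman-Weinberg (CW) mechanism [1,2]. In the most direct version the Higgs doublet is the only field with a vacuum expectation value (VEV), and the 125 GeV particle is the pseudo-Goldstone boson of scale symmetry. The interest of the idea lies in the hierarchy it might explain, so the theory should remain valid far above the weak scale.

Hill [3] realized this possibility with a second, "dormant," doublet that has no VEV and a mass of about 380 GeV. He found a Landau pole at 3–10 TeV. He considered further quartic couplings and a colored dormant field as remedies, and left the ultraviolet completion open. Low Landau poles also occur with singlet scalars [4]. Helmboldt, Humbert, Lindner and Smirnov [5] found them in numerical scans of small scalar sectors without new gauge fields.

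There is one known way out. Chway, Dermíšek, Jung and Kim [6] charged the new scalars under a hidden $SU(N)$, whose anomalous dimension makes the coupling to the Higgs field fall with energy. Their numerical example reaches the Planck scale with $N=10$ and a large 't Hooft coupling, $Ng_4^2/16\pi^2=0.35$. These studies leave open whether a better choice of groups, representations, Yukawa couplings and quartic couplings could do the same at weak coupling.

We show that it cannot, for the class of theories specified in Section II.B. Let $C$ be the matrix $\sum_i g_i^2C_2^{(i)}$ acting on the new scalars, summed over all gauge factors. Let $F=\sum_a y_a^\dagger y_a$, where $y_a$ are the Yukawa matrices of the new scalars. Define

$$
\epsilon(\mu)=\frac{1}{16\pi^2}\max\big(6\|C\|,\;3\|F\|\big),\tag{1}
$$

where $\|\cdot\|$ is the largest eigenvalue. The first entry is the size of the gauge contribution to the anomalous dimension of a scalar bilinear. Our main result is the following.

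> **If the one-loop couplings remain finite up to the Planck scale, then $\epsilon(\mu)>1/3$ at some scale $\mu$ between the weak scale and 10 TeV.**

The bound does not depend on the number of fields or on their quartic couplings. To our knowledge, no general bound was previously available once new gauge and Yukawa interactions are admitted.

The method borrows three older ideas. Gaussian averages of a potential are familiar from the Gaussian effective potential [7]. Positivity arguments for general one-loop flows go back to Coleman and Gross [8], and Rychkov and Stergiou [9] applied them to the stability of scalar potentials. Our last step is a triviality argument in the spirit of [10]. The new ingredient is the monotonic quantity of Section II.C.

In Section II we derive a general lower bound on the Higgs quartic coupling, and in Section III we use it to prove the statement above. Section IV applies the result to models and examines how tight it is. Section V gives estimates, not proofs, for the strongly coupled region that remains.

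## II. General Theoretical Considerations

### A. Schematic Analysis

We write the Higgs potential as $\lambda|H|^4$, with $v=246.22$ GeV. Our $\lambda$ is half that of [3]. Let $\mu_0$ be the scale at which $\lambda$ vanishes, and set $t=\ln(\mu/\mu_0)$. At one loop the CW Higgs mass is [1,2]

$$
m_h^2=v^2\,\frac{d\lambda}{dt}\Big|_{t=0}.\tag{2}
$$

The slope of $\lambda$ is therefore fixed by experiment. Suppose it comes from a single portal coupling $k|H|^2S^\dagger S$, and that gauge interactions make $k$ fall as $e^{-\epsilon t}$. Since the slope is proportional to $k^2$, the quartic coupling rises by

$$
\Delta\lambda\simeq\frac{m_h^2}{v^2}\int_0^\infty e^{-2\epsilon t}\,dt=\frac{m_h^2}{2\epsilon v^2}.\tag{3}
$$

At high energy the theory then resembles the SM with a Higgs mass $m_h/\sqrt{\epsilon}$. For small $\epsilon$ this violates the triviality bound.

In a general theory the portal coupling is a matrix. Its running involves all the quartic couplings of the new scalars, some of which Yukawa loops can drive negative. The matrix can rotate and lose positivity, so we cannot assume that it falls no faster than $e^{-\epsilon t}$. We will show that an integrated statement like eq. (3) nevertheless survives as a lower bound.

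### B. The Class of Theories

We consider renormalizable theories without mass parameters, under three assumptions.

1. The gauge group is that of the SM times an arbitrary compact group, under which the SM fields are neutral. Besides $H$ there is any finite set of real scalars, spanning a space $\mathcal S$, and any finite set of new fermions. The new fields may carry SM charges. We ignore abelian kinetic mixing.
2. The only Yukawa coupling of $H$ that we retain is the top coupling $y$. The new scalars have arbitrary Yukawa couplings to all fermions other than $(t,b)_L$ and $t_R$. This separation is preserved by the one-loop flow.
3. At $\mu_0$ the quartic potential $V$ is non-negative and vanishes along the Higgs direction. This is the Gildener-Weinberg condition [2] with all new scalars dormant.

We make no assumption about stability at higher scales.

Collect all real scalars in a vector $\phi$. Let $n$ be the unit vector along the Higgs VEV, so that $V(n)=\lambda/4$. With Weyl fermions the Yukawa term is $-\frac12\psi M_F\psi+\text{h.c.}$, where $M_F=\sum_a y_a\phi_a$ and each $y_a$ is symmetric. With real antisymmetric generators $T_A$, the vector mass matrix is $(M_V^2)_{AB}=g_Ag_B\,(T_A\phi)\cdot(T_B\phi)$.

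A dot will denote $d/d\tau$, with $\tau=t/16\pi^2$. The general one-loop renormalization group (RG) equation [11] is

$$
\dot V=\tfrac12\operatorname{tr}(V'')^2+\tfrac32\operatorname{tr}M_V^4-\operatorname{tr}(M_F^\dagger M_F)^2+(\Gamma\phi)\cdot\nabla V.\tag{4}
$$

Here $V''$ is the Hessian, and

$$
\Gamma=Y-3C,\qquad Y_{ab}=\operatorname{Re}\operatorname{tr}(y_a^\dagger y_b),\qquad C=-\sum_A g_A^2T_A^2 .\tag{5}
$$

The matrices $Y$ and $C$ are positive semidefinite, and neither mixes $H$ with $\mathcal S$. In eq. (1), $C$ and the sum defining $F$ are restricted to $\mathcal S$. On the Higgs doublet $\Gamma$ equals $\Gamma_H=3y^2-\frac94w$. We use the abbreviations

$$
w=g^2+\tfrac13g'^2,\qquad G=\tfrac38\left[2g^4+(g^2+g'^2)^2\right]=\tfrac98w^2+\tfrac14g'^4 .\tag{6}
$$

Set $\phi=n$ in eq. (4). The Higgs block of $V''(n)$ has eigenvalues $3\lambda,\lambda,\lambda,\lambda$, and the other blocks contribute positively to the trace. At every scale, therefore,

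$$
\dot\lambda\ge24\lambda^2+6y^2(2\lambda-y^2)-9w\lambda+G .\tag{7}
$$

At $\mu_0$ the point $n$ is a minimum of $V$, so $V''(n)\ge0$. Its Higgs block vanishes, and hence so do its off-diagonal blocks. What remains is a matrix $M\ge0$ on $\mathcal S$, with $v^2M$ the squared-mass matrix of the new scalars. Eqs. (2) and (4) give

$$
b\equiv\frac{2\operatorname{tr}M^2}{16\pi^2}=\frac{m_h^2}{v^2}+\frac{6y^4-G}{16\pi^2}\Big|_{\mu_0}.\tag{8}
$$

### C. A Monotonic Gaussian Average

Suppose the flow exists for $0\le t\le t_1$, and that $\epsilon(\mu)\le\epsilon$ there for some constant $\epsilon>0$. We claim that

$$
\lambda(t_1)\ge\ell(t_1),\tag{9}
$$

where $\ell$ solves the linear equation

$$
\dot\ell=6y^2(2\ell-y^2)-9w\ell+G,\qquad \ell(0)=b\,h,\qquad h=\frac{1-e^{-2\epsilon t_1}}{2\epsilon}.\tag{10}
$$

This is the general form of eq. (3). The whole new sector enters through $b$, $\epsilon$ and its effect on the SM gauge couplings.

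To prove the claim, put $\omega=16\pi^2\epsilon$, so that $6\|C\|\le\omega$ and $3\|F\|\le\omega$. Let $\xi$ be a centered Gaussian vector in $\mathcal S$ with covariance $K\ge0$. Define

$$
W(\tau;r,K)=\big\langle V(rn+\xi)\big\rangle,\qquad D=\frac{\partial W}{\partial K}=\tfrac12\big\langle V''\big\rangle\big|_{\mathcal S}.\tag{11}
$$

$W$ is a polynomial in $r$ and $K$. For a symmetric matrix we write $|A|^2=\operatorname{tr}A^2$. We now average the four terms of eq. (4).

For the scalar loop, discard everything outside the $\mathcal S$ block. The mean of a square is at least the square of the mean, so

$$
\tfrac12\big\langle\operatorname{tr}(V'')^2\big\rangle\ge2|D|^2 .\tag{12}
$$

For the vector loop, $M_V^2(rn+\xi)=r^2M_V^2(n)+M_V^2(\xi)$. Both terms are positive semidefinite, so

$$
\tfrac32\big\langle\operatorname{tr}M_V^4\big\rangle\ge\tfrac14r^4G .\tag{13}
$$

For the fermion loop, assumption 2 splits $M_F$ into a top block and a block depending only on $\xi$. Appendix A shows that the second block contributes at most $3\|F\|\operatorname{tr}(KYK)$. Thus

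$$
\big\langle\operatorname{tr}(M_F^\dagger M_F)^2\big\rangle\le\tfrac32r^4y^4+\omega\operatorname{tr}(KYK).\tag{14}
$$

For the last term, Gaussian integration by parts gives the identity

$$
\big\langle(\Gamma\phi)\cdot\nabla V\big\rangle=\Gamma_H\,r\,\partial_rW+\operatorname{tr}\big[(\Gamma K+K\Gamma)D\big].\tag{15}
$$

We next let the Gaussian move with the scale:

$$
\dot r=-\Gamma_Hr,\quad r(0)=1,\qquad \dot K=-\Gamma K-K\Gamma-aK,\tag{16}
$$

where $a(\tau)>0$ is to be chosen. The solution has the form $K=e^{-\int a}\,UK(0)U^T$ with $\dot U=-\Gamma U$, so it stays positive semidefinite. This motion cancels eq. (15), and along it

$$
\frac{dW}{d\tau}\ge2|D|^2-a\operatorname{tr}(KD)-\omega\operatorname{tr}(KYK)+\tfrac14r^4(G-6y^4).\tag{17}
$$

From eq. (16) and $12\|C\|\le2\omega$ we also have

$$
\frac{d|K|^2}{d\tau}\le-4\operatorname{tr}(KYK)+2(\omega-a)|K|^2 .\tag{18}
$$

The same Yukawa expression appears in both inequalities. Fermion loops can lower the quartic couplings, but they also shrink $K$ through wave-function renormalization. To use this, we form

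$$
\Psi=W-\tfrac18a|K|^2 .\tag{19}
$$

Combining eqs. (17) and (18) and completing the square gives

$$
\begin{aligned}
\frac{d\Psi}{d\tau}\ge{}&2\big|D-\tfrac14aK\big|^2+\tfrac18\big(a^2-2\omega a-\dot a\big)|K|^2\\
&+\big(\tfrac12a-\omega\big)\operatorname{tr}(KYK)+\tfrac14r^4(G-6y^4).
\end{aligned}\tag{20}
$$

Now choose

$$
a(\tau)=\frac{2\omega}{1-e^{-2\omega(\tau_1-\tau)}},\qquad \tau_1=\frac{t_1}{16\pi^2}.\tag{21}
$$

This satisfies $\dot a=a^2-2\omega a$ and $a\ge2\omega$. The second term of eq. (20) vanishes, and the first and third are non-negative. Hence

$$
\frac{d}{d\tau}\left[4\Psi-\int_0^\tau r^4(G-6y^4)\,d\tau'\right]\ge0 .\tag{22}
$$

It remains to evaluate the endpoints. As $\tau\to\tau_1$ we have $a\sim1/(\tau_1-\tau)$, so $K=O(\tau_1-\tau)$ and $a|K|^2\to0$. Therefore

$$
4\Psi\to r^4\lambda\big|_{t_1}.\tag{23}
$$

At $\tau=0$, the terms of $V(n+\xi)$ that are odd in $\xi$ average to zero. Assumption 3 then gives

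$$
W=\tfrac12\operatorname{tr}(MK)+\langle V(\xi)\rangle\ge\tfrac12\operatorname{tr}(MK).\tag{24}
$$

Since $M\ge0$, we may take $K(0)=2M/a(0)$. Then

$$
4\Psi(0)\ge\frac{2\operatorname{tr}M^2}{a(0)}=b\,h .\tag{25}
$$

Eqs. (22), (23) and (25) yield

$$
r^4\lambda\big|_{t_1}\ge b\,h+\int_0^{\tau_1}r^4(G-6y^4)\,d\tau .\tag{26}
$$

By eqs. (10) and (16), the right side equals $r^4\ell$ at $t_1$. This proves eq. (9).

When there are no new Yukawa couplings, $Y$ vanishes on $\mathcal S$ and the condition $a\ge2\omega$ is not needed. We may then let $\omega=6\|C\|$ depend on scale and take $1/a(\tau)=\int_\tau^{\tau_1}\exp(-2\int_\tau^\sigma\omega)\,d\sigma$. The same proof gives eq. (9) with

$$
h=\int_0^{t_1}\exp\Big(-2\int_0^{t}\epsilon\,dt'\Big)\,dt .\tag{27}
$$

## III. The Bound at the Planck Scale

As usual at leading order, we identify $\mu_0$ with the top mass, 173 GeV, when inserting numbers. We take $m_h=125$ GeV and

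$$
y=0.94,\qquad g_3^2=1.36,\qquad g^2=0.42,\qquad g'^2=0.128\qquad\text{at }\mu_0 .\tag{28}
$$

These give $b=0.2858$ and $w_0=0.4627$. The Planck scale, $1.2\times10^{19}$ GeV, corresponds to $T=38.8$. We choose $t_1=4$, which corresponds to 9.4 TeV.

Suppose that all couplings are finite for $0\le t\le T$, and that $\epsilon(\mu)\le1/3$ for $0\le t\le4$. We will reach a contradiction.

### A. The Standard Model Couplings

New charged fields change the running of the SM gauge couplings, but we can bound the effect without knowing the representations. At one loop $1/g^2$ and $1/g'^2$ are linear in $t$, and both are positive at $T$. Therefore

$$
w(t)\le\bar w(t)\equiv\frac{w_0}{1-t/T}.\tag{29}
$$

New colored fields can only increase $g_3$, which lowers $y$. Appendix B shows that

$$
y^2\le0.8836-0.024\,t\quad(0\le t\le4),\qquad y^2\le0.671\quad(4\le t\le T).\tag{30}
$$

Finally, $G\ge\frac98w^2$, and $-9wx+\frac98w^2$ decreases with $w$ for $w\le4x$. Whenever $\bar w\le4x$ we thus have

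$$
-9wx+G\ge-9\bar wx+\tfrac98\bar w^2 .\tag{31}
$$

### B. Running up to 10 TeV

For $\epsilon=1/3$ and $t_1=4$ we find $h=1.3958$, so $\ell(0)>0.398$. We compare $\ell$ with the straight line

$$
\ell_-(t)=0.398-0.012\,t,\qquad 0\le t\le4 .\tag{32}
$$

By eq. (30), $y^2-2\ell_-\le0.0876$. The top term therefore obeys

$$
6y^2(2\ell_--y^2)\ge-6(0.8836)(0.0876)>-0.465 .\tag{33}
$$

On this interval $\bar w\le0.516<4\ell_-$. Also $\bar w\ell_-\le0.398\,w_0$, because $0.012/0.398>1/T$. Eq. (31) gives

$$
-9w\ell_-+G\ge-9(0.398)w_0+\tfrac98w_0^2>-1.417 .\tag{34}
$$

The right side of the differential equation (10), evaluated on $\ell_-$, thus exceeds $-1.882$. The line itself has $\dot\ell_-=-16\pi^2(0.012)=-1.895$. Hence $\ell$ stays above $\ell_-$, and eq. (9) gives

$$
\lambda(4)\ge0.350 .\tag{35}
$$

### C. Running above 10 TeV

From here on we use only eq. (7), so the new gauge and Yukawa couplings may be of any size. We compare $\lambda$ with

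$$
\lambda_-(t)=\frac{u}{1-t/T},\qquad u=0.350\Big(1-\frac4T\Big)=0.3139 .\tag{36}
$$

By eq. (35), $\lambda\ge\lambda_-$ at $t=4$. At any point where $\lambda=\lambda_-$, the top term in eq. (7) is non-negative, since $2\lambda_-\ge0.70>y^2$. Also $\bar w<4\lambda_-$, since $w_0<4u$. Eqs. (7) and (31) then give

$$
\dot\lambda\ge\frac{24u^2-9w_0u+\frac98w_0^2}{(1-t/T)^2},\qquad\text{whereas}\qquad\dot\lambda_-=\frac{16\pi^2u/T}{(1-t/T)^2}.\tag{37}
$$

The first numerator is $1.299$ and the second is $1.278$. So $\lambda$ cannot cross below $\lambda_-$. But $\lambda_-$ diverges at $t=T$, contradicting our supposition. This proves the statement in the Introduction.

In terms of couplings, a theory in our class has a Landau pole at or below the Planck scale whenever

$$
\|C\|\le\frac{16\pi^2}{18}\approx8.8\qquad\text{and}\qquad\|F\|\le\frac{16\pi^2}{9}\approx17.5\tag{38}
$$

hold between the weak scale and 10 TeV.

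## IV. Consequences for Models

### A. Dormant Multiplets

The dormant doublet of [3] has $\epsilon\approx0.013$ from its gauge couplings, and the color-triplet variant has $\epsilon\approx0.081$. Both are far below $1/3$. Within assumptions 1–3, no choice of quartic couplings can rescue either model, and neither can any number of further weakly coupled multiplets. The optional coupling of the dormant field to $(t,b)_L$ in [3] is excluded by assumption 2, so our statement applies when that coupling is neglected.

The same argument places the pole lower when $\epsilon$ is smaller. For $\epsilon\le0.1$, take $T=18$. Then $\ell(0)>0.78$, and we use $\ell_-=0.78-0.024t$. The top term is now positive. With $\bar w\le0.595$, eq. (31) bounds the gauge term below by $-3.78$, while $\dot\ell_-=-3.79$. This gives $u=0.532$, for which the numerators in eq. (37) are $4.82$ and $4.67$. Every such theory therefore has a pole below $1.2\times10^{10}$ GeV. Individual models may fail much earlier.

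### B. A Hidden $SU(N)$

The model of [6] has one fundamental scalar, with potential $k|H|^2S^\dagger S+\lambda_s(S^\dagger S)^2$. Its Planck-scale example has $\epsilon\approx1.04$. An unconditional no-go statement is therefore not possible at one loop, and the best possible threshold lies between $1/3$ and about 1.

This model also tests the coefficient in eq. (10). Take $N$ large and hold the hidden gauge coupling fixed. Turn off the SM couplings and work to first order in $b$. With $s=4N\lambda_s/16\pi^2$, the RG equations of [6] become

$$
\frac{d\lambda}{dt}=\frac{Nk^2}{16\pi^2},\qquad\frac{dk}{dt}=(s-\epsilon)k,\qquad\frac{ds}{dt}=(s-s_+)(s-s_-),\tag{39}
$$

where $s_\pm=(1\pm\sqrt{2/3})\,\epsilon$. Since $s_++s_-=2\epsilon$, they imply

$$
\frac{d}{dt}\,\frac{k^2}{s_+-s}=-k^2 .\tag{40}
$$

Starting from $s(0)=0$, the coupling $s$ tends to $s_-$ and $k$ tends to zero. The total rise of $\lambda$ is then

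$$
\Delta\lambda=\frac{b}{s_+}=0.551\,\frac{b}{\epsilon}.\tag{41}
$$

Our general bound gives $0.5\,b/\epsilon$ in the same limit. Its coefficient cannot be raised by more than about 10%, and in this limit no other choice of fields does appreciably better than a single fundamental of $SU(N)$.

A rapidly running gauge coupling must start out larger still. Section III excludes $h\ge1.396$ at $t_1=4$. Without spectator fermions, and at large $N$, the gauge coupling runs as $1/\epsilon=1/\epsilon_0+22t/9$. Eq. (27) then gives

$$
h=\frac{9}{4\epsilon_0}\left[\Big(1+\frac{88}{9}\epsilon_0\Big)^{2/11}-1\right].\tag{42}
$$

This decreases with $\epsilon_0$ and equals $1.41$ at $\epsilon_0=3/4$. Such a model therefore requires $\epsilon_0>3/4$.

## V. Estimates at Strong Coupling

This section is not part of the proof. It combines leading-order formulas with the two-loop SM triviality bound, $m_h\lesssim175$ GeV for validity up to the reduced Planck scale [12].

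The value $1/3$ is conservative, because eq. (29) lets the electroweak couplings grow as fast as they possibly can. If the new fields are SM singlets, we can use the SM bound $\lambda(m_t)\lesssim0.25$ directly. Eq. (10) omits the $24\lambda^2$ term for four e-folds, which is worth about $0.04$ in $\lambda$. This leaves $bh\lesssim0.29$, or $\epsilon\gtrsim1/2$. Since $\epsilon=3C_2\alpha/2\pi$ for a single gauge factor, this is $C_2\alpha\gtrsim\pi/3$. That is the ladder critical coupling for chiral symmetry breaking by fermions in the same representation [13].

At such couplings one loop is no longer reliable. We can still say something if the hidden sector is conformal and $x=|H|^2$ couples to a single operator of dimension $\Delta<2$. Treating $H$ as a background, dimensional analysis fixes the hidden vacuum energy to be $-c\,x^{4/(4-\Delta)}$. Fractional-power potentials of this kind appear in [14]. Adding the SM loops, we have

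$$
V=\hat\lambda x^2+\tfrac12\beta_t\,x^2\ln\frac{x}{x_0}-c\,x^{2-\delta},\qquad\delta=\frac{4-2\Delta}{4-\Delta},\tag{43}
$$

with $x_0=v^2/2$ and $\beta_t=(G-6y^4)/16\pi^2=-0.028$. We neglect Higgs loops inside the hidden sector and the momentum dependence of the self-energy.

The conditions $V_x=0$ and $v^2V_{xx}=m_h^2$ at $x_0$ give

$$
c\,\delta(2-\delta)\,x_0^{-\delta}=b,\qquad 2\hat\lambda=\frac b\delta-\frac{\beta_t}{2}.\tag{44}
$$

At large field the potential approaches that of a SM with Higgs mass $m_{\rm eff}$. This mass, and the trilinear coupling in units of its tree-level SM value, are

$$
\frac{m_{\rm eff}^2}{v^2}=\frac b\delta+\beta_t,\qquad\kappa_\lambda=1+\frac{2x_0V_{xxx}}{3V_{xx}}=\frac53-\frac{2\delta}{3}\,\frac{b\,v^2}{m_h^2}.\tag{45}
$$

Triviality requires $\delta\gtrsim0.54$. The unitarity bound $\Delta\ge1$ [15] requires $\delta\le2/3$. Together they leave a narrow window:

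$$
1\le\Delta\lesssim1.27,\qquad1.17\lesssim\kappa_\lambda\lesssim1.27 .\tag{46}
$$

The enhancement of about 20% found numerically in [6] lies in this window, which suggests that it is not special to that model. The value $5/3$ is recovered as $\delta\to0$, where the Landau pole is low.

## VI. Conclusions

The Landau pole of the dormant Higgs model is a general feature of a weakly coupled CW Higgs boson. For any dormant scalar sector, any gauge group and any Yukawa couplings in the class of Section II.B, reaching the Planck scale at one loop requires $\epsilon>1/3$ below 10 TeV. The strong hidden force in the known Planck-scale example is thus necessary, unless it is replaced by comparably large Yukawa couplings.

Our result has definite limits. It concerns the one-loop flow with leading-order matching, and the number $1/3$ carries the corresponding uncertainty. It does not cover vacua in which another scalar has a VEV, or theories with a second symmetry-breaking scale. It also does not cover new Yukawa couplings of the Higgs doublet or the top multiplets. The fermionic mechanism of [3] is of this last type, but it already requires an anomalous dimension larger than one in magnitude.

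Within these limits, a CW Higgs boson implies either a Landau pole below the Planck scale or a strong new interaction below 10 TeV. The estimates of Section V indicate that a measurement of the trilinear coupling could help to distinguish the two.

## Appendix A: The Fermion Loop

Choose an orthonormal basis of $\mathcal S$ in which $K$ is diagonal, with eigenvalues $k_a\ge0$. Set

$$
Z_a=\sqrt{k_a}\,y_a,\qquad B=\sum_aZ_a^\dagger Z_a .\tag{A.1}
$$

Since $Z_a$ is symmetric, $\sum_aZ_aZ_a^\dagger=B^*$, and $\operatorname{tr}(B^*)^2=\operatorname{tr}B^2$. For the block of $M_F$ that depends on $\xi$, Wick's theorem gives

$$
\big\langle\operatorname{tr}(M_F^\dagger M_F)^2\big\rangle=\sum_{a,b}\operatorname{tr}\big(Z_a^\dagger Z_aZ_b^\dagger Z_b+Z_a^\dagger Z_bZ_b^\dagger Z_a+Z_a^\dagger Z_bZ_a^\dagger Z_b\big).\tag{A.2}
$$

The first two sums each equal $\operatorname{tr}B^2$. In the third, use $|\operatorname{tr}X^2|\le\operatorname{tr}X^\dagger X$ with $X=Z_a^\dagger Z_b$. It is then bounded by $\sum_{a,b}\operatorname{tr}(Z_aZ_a^\dagger Z_bZ_b^\dagger)=\operatorname{tr}B^2$. The total is at most $3\operatorname{tr}B^2$.

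The numbers $\operatorname{tr}(y_a^\dagger y_a\,y_b^\dagger y_b)$ are non-negative and symmetric in $a,b$. Using $k_ak_b\le\frac12(k_a^2+k_b^2)$, we obtain

$$
\operatorname{tr}B^2\le\sum_ak_a^2\operatorname{tr}(y_a^\dagger y_aF)\le\|F\|\sum_ak_a^2\,Y_{aa}=\|F\|\operatorname{tr}(KYK).\tag{A.3}
$$

This establishes eq. (14).

## Appendix B: The Top Yukawa Coupling

By assumption 2, the top coupling obeys its SM equation,

$$
\frac{dy^2}{d\tau}=y^2\Big(9y^2-16g_3^2-\tfrac92g^2-\tfrac{17}6g'^2\Big).\tag{B.1}
$$

Additional matter can only raise $g_3^2$ above its SM value, which is $1.36\,\eta$ with $\eta=1/(1+0.12057\,t)$. Dropping the electroweak terms and inserting this value gives an upper bound $y^2\le\bar y^2$, where

$$
\bar y^2=\frac{0.8836\,\eta^{8/7}}{1-2.9237\,(1-\eta^{1/7})}.\tag{B.2}
$$

The ratio $\bar y^2/(1.36\,\eta)$ increases with $t$ and reaches $1.42<16/9$ at $t=38.8$. Hence $\bar y^2$ decreases over the whole range. At $t=4$ we have $\eta=0.6746$ and $\bar y^2=0.6707$, which gives the second bound in eq. (30). For $0\le t\le4$,

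$$
-\frac{d\bar y^2}{dt}\ge\frac{0.67\,(16\times0.917-9\times0.884)}{16\pi^2}>0.028,\tag{B.3}
$$

which gives the first.
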